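# Strongly polynomial core pricing, and Tardos's theorem for exponentially many constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that minimum-revenue and VCG-nearest core prices of any combinatorial auction can be computed exactly with an expected number of winner-determination calls and arithmetic operations polynomial in the number of bidders alone. Randomness is necessary: every deterministic algorithm, including core constraint generation, needs $\Omega(2^n/\sqrt n)$ calls in the worst case. The algorithm comes from a general theorem. A linear program with $\{0,\pm1\}$ coefficients, exponentially many constraints and arbitrary real right-hand sides can be solved in Las Vegas strongly polynomial time, given an oracle for a most violated constraint.

## 1. Introduction

### 1.1 Core pricing

In a combinatorial auction with a set $N$ of $n$ bidders, let $w(S)$ be the maximum welfare of the bidders in $S$. Write $\pi(S)=\sum_{i\in S}\pi_i$. The *core* is the set of utility vectors satisfying
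$$\pi\ge0,\qquad \pi(N\setminus S)\le w(N)-w(S)\quad\text{for all }S\subseteq N. \tag{1}$$
The seller's revenue is $w(N)-\pi(N)$. The rule of Day and Raghavan [2] selects a core point of minimum revenue. The *quadratic rule* of Day and Cramton [3], used in spectrum auctions, selects the minimum-revenue core point nearest to the VCG outcome.

Bids are accessed through the *winner-determination oracle* of [1]. Given $\pi\ge0$, it lowers each bid of bidder $i$ by $\pi_i$, truncating at zero. It returns the optimal truncated welfare and the set of bidders who receive positive truncated value in an optimal allocation.

VCG prices take $n+1$ calls, whatever the bids are. The following is known for core prices.

- Niazadeh, Hartline, Immorlica, Khani and Lucier [1] find an $\varepsilon$-bidder-optimal core point with $O(n\log(n/\varepsilon))$ calls. It need not minimize revenue. Their first open problem concerns global objectives such as those of [2, 3].
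- Cheng et al. [4] compute the leximin core point exactly with $O(n^2)$ calls. It need not minimize revenue either.
- The rules of [2, 3] are computed in practice by core constraint generation, a heuristic. The ellipsoid method [5] also computes them, but its number of calls grows with the bit length of the bids.

### 1.2 Linear programming with an oracle

Tardos [6] solved $\max\{c\cdot x:Ax\le b\}$ with a number of operations independent of $b$ and $c$. Her theorem has been extended to separable convex quadratic objectives [9], and recent preprints announce strongly polynomial algorithms for all linear programs [10]. These results concern explicit systems, so they do not give polynomial bounds for (1).

For systems given by a separation oracle, Frank and Tardos [7] removed the dependence on $c$, but not on $b$. Dadush, Végh and Zambelli [8] need $O(n^3\log(nB))$ calls when $A$ and $b$ are integral with entries bounded by $B$. They raise the question of a bound depending on $A$ alone, and show that an ordinary separation oracle does not allow one.

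We obtain such a bound from the stronger oracle that auctions provide. Let $A\subseteq\{-M,\dots,M\}^n$ be an unknown set of *rows*, let $b:A\to\mathbb R$ be arbitrary, and put
$$P=\{x\in\mathbb R^n: a\cdot x\le b(a)\text{ for all }a\in A\}.$$
Given $x$, a *maximum-violation oracle* either reports $x\in P$ or returns a pair $(a,b(a))$ maximizing $a\cdot x-b(a)$. Ties may be broken adversarially. If a system repeats a row, only its smallest right-hand side matters.

### 1.3 Results

**Theorem 1.** Given $n$, $M$ and a maximum-violation oracle, a randomized algorithm performs each of the following tasks with an expected $\mathrm{poly}(n,M)$ oracle calls and operations. Its output is always exactly correct.

- (a) Decide whether $P$ is empty, and if it is not, find the point of $P$ nearest to a given $p\in\mathbb R^n$.
- (b) Given $c,p\in\mathbb R^n$ and $H>0$ with $\emptyset\ne P\subseteq[-H,H]^n$, find the maximizer of $c\cdot x$ over $P$ nearest to $p$, together with a set of tight rows whose cone contains $c$.

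For rational data, all intermediate numbers have size polynomial in $n$, $M$ and the largest size of an input number.

**Theorem 2.** In every combinatorial auction with $n$ bidders, the outcome of the quadratic rule, and hence a minimum-revenue core point, can be computed exactly with an expected $\mathrm{poly}(n)$ winner-determination calls and operations. The bound does not depend on the number of items, the number of bids or their values.

**Theorem 3.** Let $n$ be even and $T<\frac12\binom n{n/2}$. No deterministic algorithm computes the minimum core revenue with at most $T$ winner-determination calls on all auctions with $n$ items and $n+1$ bidders. This holds even for integer bids of size at most $4n(16n^2)^T$.

In particular, core constraint generation takes exponentially many iterations in the worst case, and Theorem 1 cannot be derandomized. Section 6 also shows that Theorem 1 fails for ordinary separation oracles, and that $M$ cannot be replaced by $\log M$. Section 5 applies Theorem 1 to the configuration LP, Walrasian prices and intersections of polymatroids.

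The exponent in Theorems 1 and 2 is large and has not been optimized. We do not settle whether a randomized algorithm can compute these prices exactly with a near-linear number of calls.

### 1.4 The idea

The slacks at the optimum $x^*$ may lie on exponentially many different scales, and the ellipsoid method passes through all of them. We skip scales by sampling. We query random points near $x^*$ and solve the returned constraints as equations. This takes us down to the scale of the largest sampled slack. A bounded log-partition function shows that polynomially many such jumps suffice.

The analysis uses the isolation lemma [14, 15]. It was suggested by the bound of Beier and Vöcking [16] on the number of Pareto optima. The sampling distribution is a symmetrized form of the one used in simulated annealing [17]. Lemma 4.1 is an analogue of subspace concentration for cone-volume measures [18].

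## 2. Preliminaries

Throughout, "poly" means a polynomial in $n$ and $M$. A number or vector is *short* if it is rational with poly bit length. Unmarked norms are Euclidean. Put
$$\Delta=(nM)^n.$$
A *test vector* is an integer vector $u$ with $\|u\|_1\le\Delta$.

On real data we use only addition, subtraction, comparison and multiplication by short numbers. A ratio of magnitude at most $2^{\rm poly}$ can be approximated to poly bits by binary search with these operations. All other computation is on short numbers.

Until Section 5 we assume $P\neq\emptyset$. We add the row $0$ with $b(0)=0$, and treat the answer "$x\in P$" as returning this row. One call then evaluates
$$F(x)=\max_{a\in A}\,(a\cdot x-b(a))\ge0.$$
This function is convex and $nM$-Lipschitz.

Let $\Pi(b,p)$ be the point of $P$ nearest to $p$. A feasible $x$ equals $\Pi(b,p)$ if and only if $p-x$ lies in the cone of the rows tight at $x$. We write $x^*=\Pi(b,p)$, and $T$ for the set of rows tight at $x^*$.

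### Cited tools

**(E) The ellipsoid method** [5]. Start from a ball of radius $2^{\rm poly}$. Suppose each query point is answered by a halfspace that excludes it and has a short normal. After poly queries, all at short points, the part of the ball lying in all the halfspaces has volume below any prescribed $2^{-\rm poly}$. Also, suppose a closed convex set $K\subseteq[-2,2]^n$ contains a ball of radius $2^{-\rm poly}$ and has such a separation oracle. For short $q$, the method finds $z\in K$ minimizing $\|z-q\|^2$ to within any prescribed $2^{-\rm poly}$.

**(L) Simultaneous approximation** [11]. For rational $y\in\mathbb R^n$ and $\varepsilon\in(0,1)$, one can find in polynomial time an integer $1\le q\le2^{n^2}\varepsilon^{-n}$ and $v\in\mathbb Z^n$ with $\|qy-v\|_\infty\le\varepsilon$.

**(S) Logconcave sampling** [12]. Let $V$ be convex with $\|\theta\|_1/D\le V(\theta)\le1+D\|\theta\|_1$, and suppose $V$ can be evaluated to any requested accuracy. In time polynomial in $n$, $\log D$ and $1/\eta$, one can generate a rational point $\tilde\theta$ that can be coupled with a sample $\theta$ of density proportional to $e^{-V}$ so that $\Pr[\|\tilde\theta-\theta\|_1>\eta]\le\eta$.

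**(P) Prékopa's theorem** [13]. If $V(\theta,\lambda)$ is jointly convex, then $\ln\int e^{-V(\theta,\lambda)}d\theta$ is concave in $\lambda$.

### Four standard lemmas

We include proofs to fix the constants.

**Lemma 2.1.** Let $R\subseteq\{-M,\dots,M\}^n$.

1. If $c\notin\operatorname{cone}(R)$, some test vector $u$ has $c\cdot u>0$ and $a\cdot u\le0$ for all $a\in R$.
2. If the matrix $B$ consists of linearly independent rows from $R$, its pseudoinverse $B^+$ has operator norm at most $\Delta/n$.

*Proof.* For part 1, Farkas's lemma gives a real $u$. Intersect the cone $\{u:a\cdot u\le0\text{ for }a\in R\}$ with an orthant containing this vector. Some extreme ray of the intersection has $c\cdot u>0$. By Cramer's rule it has an integer generator with entries at most $(nM)^{n-1}$ in absolute value.

For part 2, we have $\det(BB^\top)\ge1$, and each singular value of $B$ is at most $nM$. So the least singular value is at least $(nM)^{-(n-1)}$. ∎

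**Lemma 2.2 (stability).** If $b$ and $b'$ both define nonempty polyhedra, then
$$\|\Pi(b,p)-\Pi(b',p')\|\le\|p-p'\|+\Delta\|b-b'\|_\infty .$$

*Proof.* Let $(b_t,p_t)$, for $t\in[0,1]$, be the linear interpolation. For each linearly independent set of rows $B$, put $x_B(t)=p_t+B^+(b_t|_B-Bp_t)$. The values of $t$ for which $x_B(t)$ is feasible and $p_t-x_B(t)\in\operatorname{cone}(B)$ form a closed interval. On it, $x_B(t)=\Pi(b_t,p_t)$. By Carathéodory's theorem these finitely many intervals cover $[0,1]$. By Lemma 2.1, the speed of each $x_B$ is at most the claimed bound. ∎

For a function $f(\theta)=\max_{a\in A}(a\cdot\theta+\beta_a)$, let $\operatorname{gap}(\theta)$ be the difference between the largest and second largest terms.

**Lemma 2.3 (isolation [14, 15]).** Let $\theta$ be random. Suppose that each coordinate, conditioned on the others, lies in any given open interval of length $2\delta$ with probability at most $q$. Then $\Pr[\operatorname{gap}(\theta)<\delta]\le2nMq$.

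*Proof.* As a function of $\theta_i$ alone, $f$ is convex with integer slopes in $[-M,M]$. So it has at most $2M$ breakpoints, determined by the other coordinates.

Suppose the two best rows $a,a'$ differ in value by less than $\delta$, and choose $i$ with $a_i\ne a'_i$. Moving $\theta_i$ by less than $\delta$ makes the term of $a'$ exceed that of $a$. Hence $\theta_i$ is at distance less than $\delta$ from a breakpoint. A union bound finishes the proof. ∎

**Lemma 2.4 (Frank–Tardos decomposition [7]).** Let $Q=2^{n^2}(8\Delta)^n$. Given $c\in\mathbb R^n$, one can compute with poly operations a number $\ell\le n$, reals $\alpha_1>\dots>\alpha_\ell>\alpha_{\ell+1}=0$, vectors $c=c_0,c_1,\dots,c_\ell=0$, and short integer vectors $\bar c_0=0,\bar c_1,\dots,\bar c_\ell$. For every $k$ and every test vector $u$ they satisfy:

1. $\|c_k\|_\infty\le Q\alpha_{k+1}$;
2. $\operatorname{sign}(\bar c_k\cdot u)=\operatorname{sign}((c-c_k)\cdot u)$;
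3. if $\bar c_k\cdot u>0$, then $c\cdot u\ge\alpha_k/2$.

*Proof.* While $c_{i-1}\ne0$, let $y=c_{i-1}/\|c_{i-1}\|_\infty$. Round $y$ to within $1/(8\Delta Q)$ and apply (L) with accuracy $1/(8\Delta)$. This gives $1\le q\le Q$ and an integer vector $v_i$ with $\|qy-v_i\|_\infty\le1/(4\Delta)$. Put
$$\alpha_i=\|c_{i-1}\|_\infty/q,\qquad c_i=c_{i-1}-\alpha_iv_i .$$
Every coordinate in which $y$ is $0$ or $\pm1$ vanishes in $c_i$, so there are at most $n$ steps. We also have $\|v_i\|_\infty\le Q$ and $\alpha_{i+1}\le\|c_i\|_\infty\le\alpha_i/(4\Delta)$. Property 1 is immediate.

Set $\bar c_k=\sum_{i\le k}(4Q\Delta)^{k-i}v_i$. If $v_i\cdot u=0$ for all $i\le k$, both signs in property 2 are zero. Otherwise take the first $i$ with $v_i\cdot u\neq0$. Its term dominates $\bar c_k\cdot u$. Moreover $c\cdot u=\alpha_iv_i\cdot u+c_i\cdot u$, and both $|c_i\cdot u|$ and $|c_k\cdot u|$ are at most $\alpha_i/4$. Properties 2 and 3 follow. ∎

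By property 2 and Lemma 2.1, for every $R\subseteq A$,
$$\bar c_k\in\operatorname{cone}(R)\iff c-c_k\in\operatorname{cone}(R).\tag{2}$$

## 3. Approaching the optimum from an unknown distance

This section proves the following proposition. The difficulty is that $\|y-x^*\|$ is unknown and may be arbitrarily small.

**Proposition 3.1.** Fix a short $\gamma\in(0,1)$. There is a randomized procedure $\mathrm{Contract}(y)$, with expected poly cost for every $y\in\mathbb R^n$, that always returns a pair $(y',r')$ with
$$\|y'-x^*\|\le r'\le\gamma\|y-x^*\|.$$

In the next two lemmas, $s:A\to\mathbb R_{\ge0}$ is any function with $s(0)=0$. We assume an oracle that, given $z$, returns a maximizer $a$ of $a\cdot z-s(a)$ together with $s(a)$. A number $\beta>0$ is also given.

**Lemma 3.2.** Let $u$ be short, let $U\ge\max(1,M\|u\|_1)$ be a short integer, and put $\sigma(u)=\min\{s(a):a\cdot u\ge4\}$, with $\min\emptyset=\infty$. A procedure with expected poly cost either fails or returns a row with
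$$a\cdot u\ge1,\qquad s(a)\le2U\sigma(u).$$
It fails only if $\sigma(u)>\beta$.

*Proof.* Let $\delta=1/(32n^2M^2)$. Start with $t=\beta$ and repeat the following steps.

1. Let $h=\max_a(a\cdot u-s(a)/t)$. If $h<3$, return the last row found in step 3, or fail if there is none.
2. Let $\kappa$ be the power of two with $3\kappa\le h<6\kappa$. Draw $g$ uniformly from $\{2\delta j:1\le j\le16nM\}^n$.
3. Query $z=t(u+\kappa g)$. The answer $a$ maximizes
$$\frac{a\cdot u-s(a)/t}{\kappa}+a\cdot g. \tag{3}$$
4. If $s(a)=0$, return $a$. Otherwise replace $t$ by $t'=s(a)/(2U)$.

*Correctness.* We have $1\le\kappa\le U$, and $|a\cdot g|\le1$ for every row. So the row found in step 3 satisfies $a\cdot u-s(a)/t\ge h-2\kappa\ge1$. Hence $a\cdot u\ge1$, $s(a)\le Ut$ and $t'\le t/2$.

If $h<3$, then $\sigma(u)>t$. In the first iteration this says $\sigma(u)>\beta$. In later iterations it says that the last row has $s(a)=2Ut<2U\sigma(u)$.

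*Cost.* Let $\varphi_\kappa(t)$ be the expectation over $g$ of the maximum of (3). It is nonnegative and does not increase as $t$ falls. It lies in $[2,7]$ whenever step 2 selects $\kappa$. If the procedure returns in step 4, regard $\varphi_\kappa$ as dropping to zero.

Consider one iteration. Let $g'$ be an independent copy of $g$, with maximizer $a'$ at the same $t$. By Lemma 2.3, both gaps are at least $\delta$ with probability at least $3/4$. By symmetry, with probability at least $3/8$ this holds and $s(a')\ge s(a)$.

In that event, if the procedure continues, replacing $t$ by $t'$ lowers the term of $a'$ by at least $s(a)/(2t'\kappa)=U/\kappa\ge1$. No term increases. So the maximum for $g'$ falls by at least $\delta$.

Thus $\varphi_\kappa$ falls by at least $3\delta/8$ in expectation. Each $\kappa$ is therefore used $O(1/\delta)$ times in expectation, and there are at most $1+\log_2U$ values of $\kappa$. ∎

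**Lemma 3.3.** Let $\bar c$ be a short integer vector. Let $\sigma^*\in[0,\infty]$ be the least $\sigma$ with $\bar c\in\operatorname{cone}\{a:s(a)\le\sigma\}$. A procedure with expected poly cost either fails or returns a poly-size set $R\subseteq A\setminus\{0\}$ with
$$\bar c\in\operatorname{cone}(R),\qquad s(a)\le2^{\rm poly}\sigma^*\ \text{ for all }a\in R.$$
It fails only if $\sigma^*>\beta$.

*Proof.* If $\bar c=0$, return the empty set. Otherwise put $\Lambda=4\Delta\|\bar c\|_1$.

If $\sigma^*$ is finite, $\bar c$ is a nonnegative combination of independent rows with $s(a)\le\sigma^*$. By Lemma 2.1 the coefficients sum to at most $\Lambda/4$. Therefore
$$\bar c\cdot u\ge\Lambda\quad\Longrightarrow\quad\sigma(u)\le\sigma^*.\tag{4}$$

Run (E) from the ball of radius $3\Lambda\Delta$ about the origin. At a query $u$ with $\bar c\cdot u<\Lambda$, answer with the halfspace $\{u':\bar c\cdot u'\ge\Lambda\}$. At any other query, apply Lemma 3.2. If it fails, fail. Otherwise add its row $a$ to $R$ and answer with $\{u':a\cdot u'\le1/2\}$. Stop when the remaining volume is less than that of a ball of radius $1/(2nM)$.

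By (4), the claims about failure and about $s(a)$ hold. Suppose $\bar c\notin\operatorname{cone}(R)$. Lemma 2.1 gives a test vector $u_0$ with $\bar c\cdot u_0\ge1$ and $a\cdot u_0\le0$ on $R$. The ball of radius $1/(2nM)$ about $2\Lambda u_0$ then lies in the initial ball and in every halfspace used. This contradicts the stopping rule. ∎

*Proof of Proposition 3.1.* Put $c=p-y$, $e=x^*-y$ and $d=\|e\|$. Then $c-e\in\operatorname{cone}(T)$. Apply Lemma 2.4 to $c$. Define
$$\Gamma=2nQ\Delta,\qquad L=\Delta(\Gamma+1),\qquad k(r)=\#\{i:\alpha_i>2\Delta r\}.$$

*Claim.* If $r\ge d$ and $k=k(r)$, then
$$\|c_k\|_1\le\Gamma r,\qquad \bar c_k\in\operatorname{cone}(T),\qquad c_k+Lr\bar c_k-e\in\operatorname{cone}(T).\tag{5}$$

The first statement follows from property 1. For the others we use Lemma 2.1. Let $u$ be a test vector with $a\cdot u\le0$ on $T$. Then $c\cdot u\le e\cdot u\le\Delta r$, so property 3 forces $\bar c_k\cdot u\le0$. If $\bar c_k\cdot u=0$, property 2 gives $(c_k-e)\cdot u=(c-e)\cdot u\le0$. If $\bar c_k\cdot u\le-1$, then $(c_k+Lr\bar c_k-e)\cdot u\le\Delta(\Gamma+1)r-Lr=0$. This proves the claim.

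*Step 1: estimate $d$.* Since $p=\Pi(b+F(p),p)$, Lemma 2.2 gives $d\le d_0:=\|c\|_1+\Delta F(p)$. If $d_0=0$, return $(y,0)$. Otherwise put
$$\nu=F(y),\qquad \beta=2nMd_0,\qquad s(0)=0,\qquad s(a)=b(a)+\nu-a\cdot y\ge0\quad(a\ne0).$$
We have $\max_a(a\cdot z-s(a))=\max(0,F(y+z)-\nu)$, so one call implements the oracle for $s$. Also $\nu\le nMd$, and $s(a)\le2nMd\le\beta$ for $a\in T$.

Apply Lemma 3.3 to each of $\bar c_0,\dots,\bar c_\ell$. Whenever it returns a set $R_k$, put
$$r_k=\|c_k\|_1+\Delta\max\big(\{\nu\}\cup\{s(a):a\in R_k\}\big).$$

Each $r_k$ is an upper bound on $d$. To see this, let $b'(a)=a\cdot y$ on $R_k$ and $b'(a)=b(a)+\nu$ elsewhere. Then $y$ is feasible for $b'$ and the rows of $R_k$ are tight. By (2), $c-c_k\in\operatorname{cone}(R_k)$. So $y=\Pi(b',p-c_k)$, and Lemma 2.2 gives $d\le r_k$.

For $k=k(d)$, (5) shows that $\sigma^*\le2nMd\le\beta$. So this call succeeds and $r_k\le2^{\rm poly}d$. Hence $r=\min_kr_k$ satisfies
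$$d\le r\le Cd$$
for a known integer $C\le2^{\rm poly}$. If $r=0$, return $(y,0)$.

*Step 2: refine.* Let $k=k(r)$ and $q=c_k/r+L\bar c_k$. By (5), $\|q\|\le2^{\rm poly}$ and $x^*=\Pi(b,y+rq)$. Put $\varepsilon=\gamma/(C(\Delta+2))$ and
$$K=\{z\in[-2,2]^n:F(y+rz)\le\varepsilon r\}.$$
This set has a separation oracle with short normals. It contains the ball of radius $\varepsilon/(nM)$ about $e/r$.

By Lemma 2.2, the point $(\Pi(b+\varepsilon r,y+rq)-y)/r$ is within $\Delta\varepsilon\le1$ of $e/r$. It therefore lies in $[-2,2]^n$, and so it is the projection of $q$ onto $K$.

Round $q$ to a short $\tilde q$ with $\|q-\tilde q\|\le\varepsilon$. Use (E) to find $z\in K$ minimizing $\|z-\tilde q\|^2$ to within $\varepsilon^2$. Then $z$ is within $\varepsilon$ of the projection of $\tilde q$ onto $K$, which is within $\varepsilon$ of the projection of $q$. Hence $\|z-e/r\|\le(\Delta+2)\varepsilon$. Return $y'=y+rz$ and $r'=(\Delta+2)\varepsilon r\le\gamma d$. ∎

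## 4. Reaching the optimum exactly

Set
$$D=16n\Delta,\qquad J=64n^2,\qquad \eta=\frac1{140Jn^2M^3},\qquad \gamma=\frac{\eta}{2\Delta}.$$

**Algorithm.** Start with $(x,r)=\mathrm{Contract}(p)$. While $r>0$, perform the following *phase* with $\lambda=\eta/r$.

1. Use (S), with accuracy $\eta$, to draw independent points $\tilde\theta_1,\dots,\tilde\theta_J$ for the function
$$\tilde V(\theta)=\lambda F(x+\theta/\lambda)+\lambda F(x-\theta/\lambda)+\|\theta\|_1/D .$$
2. Call the oracle at each $x+\tilde\theta_j/\lambda$. Let $B$ be a maximal linearly independent subset of the returned rows.
3. Compute $\hat x=p+B^+(b|_B-Bp)$, the projection of $p$ onto $\{z:Bz=b|_B\}$.
4. Run $\mathrm{Contract}(x)$ and $\mathrm{Contract}(\hat x)$. Replace $(x,r)$ by the result with the smaller radius.

When $r=0$, output $x$.

The inequality $\|x-x^*\|\le r$ always holds, so the output is $x^*$. The radius $r'$ after a phase satisfies
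$$r'\le r/2,\qquad r'\le\gamma\|\hat x-x^*\|.\tag{6}$$
It remains to bound the expected number of phases.

### 4.1 The potential

Let $s^*(a)=b(a)-a\cdot x^*\ge0$. For $\lambda>0$ define
$$f_\lambda(\theta)=\max_{a\in A}\big(a\cdot\theta-\lambda s^*(a)\big)=\lambda F(x^*+\theta/\lambda),$$
$$V_\lambda(\theta)=f_\lambda(\theta)+f_\lambda(-\theta)+\|\theta\|_1/D,\qquad\Phi(\lambda)=\ln\int_{\mathbb R^n}e^{-V_\lambda(\theta)}d\theta .$$
We have $f_\lambda\ge0$ and $\|\theta\|_1/D\le V_\lambda(\theta)\le3M\|\theta\|_1$. So $\Phi$ is nondecreasing, and all its values lie in an interval of length
$$W=n\ln(3MD)=O(n^2\log(2nM)).$$

Let $\theta$ have density proportional to $e^{-V_\lambda}$. Since $V_\lambda$ is $3M$-Lipschitz in each coordinate, the conditional density of any coordinate given the others is at most $3M/2$. Lemma 2.3, applied to $f_\lambda$, gives
$$\Pr[\operatorname{gap}(\theta)<\delta]\le6nM^2\delta.\tag{7}$$
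Let $a(\theta)$ be the almost surely unique maximizing row in $f_\lambda(\theta)$, and let $\mathcal D_\lambda$ be its distribution.

The rows found in step 2 are nearly samples from $\mathcal D_\lambda$. Indeed, $|\tilde V-V_\lambda|\le2nM\eta$ everywhere. So (S) applies to $\tilde V$, and the two densities are within total variation distance $4nM\eta$. Except with probability $5nM\eta$, we can therefore couple $\tilde\theta_j$ with an exact sample $\theta$ so that
$$x+\tilde\theta_j/\lambda=x^*+(\theta+\xi)/\lambda,\qquad\|\xi\|_1\le2n\eta.$$
The oracle must then return $a(\theta)$, unless $\operatorname{gap}(\theta)<5nM\eta$. By (7), the total error probability is at most $35n^2M^3\eta=1/(4J)$ per sample. We conclude:

> **(C)** The rows of step 2 can be coupled with $J$ independent samples from $\mathcal D_\lambda$ so that they all agree with probability at least $3/4$.

Call $\lambda$, or a phase using it, *regular* if $\mathbb E_{a\sim\mathcal D_\lambda}[\lambda s^*(a)]\le1/(32n)$.

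### 4.2 The samples span the tight rows

**Lemma 4.1.** Let $\lambda$ be regular. Let $u$ be a test vector that is not orthogonal to all of $T$. Then $\Pr_{a\sim\mathcal D_\lambda}[a\cdot u\ne0]\ge1/(16n)$.

*Proof.* Write $V=V_\lambda$ and $\sigma_a=\lambda s^*(a)$. Let $a_0$ attain
$$m=\max_{a\in A}\frac{|a\cdot u|}{1+\sigma_a}.$$
Some row has $\sigma_a=0$ and $|a\cdot u|\ge1$, so $m\ge1$. Replacing $u$ by $-u$ if necessary, assume $a_0\cdot u>0$. Let $\psi(\theta)$ be $a_0\cdot\theta/(1+\sigma_{a_0})$ truncated to $[-2n,2n]$.

Convexity and $V(0)=0$ give $V(\theta)\le\theta\cdot\nabla V(\theta)$ almost everywhere. Integration by parts gives $\mathbb E[\theta\cdot\nabla V]=n$. So $V<2n$ with probability at least $1/2$. On this event,
$$|a_0\cdot\theta|\le V(\theta)+\sigma_{a_0}<2n(1+\sigma_{a_0}),$$
and so the directional derivative $\partial_u\psi$ equals $m$. Elsewhere it is nonnegative. A second integration by parts gives
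$$\frac m2\le\mathbb E[\partial_u\psi]=\mathbb E[\psi\,\partial_uV]\le2n\,\mathbb E|\partial_uV|.$$
Both integrations are valid because the functions are Lipschitz and $e^{-V}$ decays exponentially.

Almost everywhere, $|\partial_uV|\le|a(\theta)\cdot u|+|a(-\theta)\cdot u|+\Delta/D$. Since $V$ is even, $a(-\theta)$ also has distribution $\mathcal D_\lambda$. By the definition of $m$, every row satisfies $|a\cdot u|\le m(\mathbf 1[a\cdot u\ne0]+\sigma_a)$. Dividing by $2nm$, we obtain
$$\frac1{4n}\le2\Pr[a\cdot u\neq0]+2\,\mathbb E\sigma_a+\frac\Delta D\le2\Pr[a\cdot u\ne0]+\frac1{8n}.\qquad∎$$

**Corollary 4.2.** If $\lambda$ is regular, the span of $J$ independent samples from $\mathcal D_\lambda$ contains $T$ with probability at least $3/4$.

*Proof.* Suppose the span of the samples $R$ drawn so far misses a row of $T$. Lemma 2.1, applied to $R\cup-R$, gives a test vector orthogonal to $R$ but not to that row. By Lemma 4.1, the next sample raises the rank with probability at least $1/(16n)$. So the expected number of samples needed is at most $16n^2=J/4$. Apply Markov's inequality. ∎

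### 4.3 Counting phases

**Lemma 4.3.** At most $32nW$ phases are not regular.

*Proof.* The function $V_\lambda(\theta)$ is jointly convex in $(\theta,\lambda)$, so $\Phi$ is concave by (P). Differentiating under the integral gives $\Phi'(\lambda)=2\,\mathbb E[s^*(a(\theta))]$. Therefore
$$\mathbb E[\lambda s^*(a(\theta))]=\tfrac\lambda2\Phi'(\lambda)\le\Phi(\lambda)-\Phi(\lambda/2).$$
By (6), $\lambda$ at least doubles in each phase. The intervals $[\lambda/2,\lambda]$ thus have disjoint interiors, and the right-hand sides sum to at most $W$. ∎

**Lemma 4.4.** Condition on any history leading to a regular phase. With probability at least $1/4$, the algorithm either stops after this phase or raises $\Phi$ by at least $1/(384nM^2J^2)$.

*Proof.* Let $\tau\ge0$ be least such that $\Pr_{\mathcal D_\lambda}[s^*(a)>\tau]\le1/(4J)$. Then $\Pr_{\mathcal D_\lambda}[s^*(a)\ge\tau]\ge1/(4J)$.

By (C), Corollary 4.2 and a union bound, with probability at least $1/4$ the returned rows all have $s^*(a)\le\tau$ and their span contains $T$. Assume this happens.

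Then $p-x^*$ lies in the row space of $B$, so $x^*=p+B^+(Bx^*-Bp)$. Consequently
$$\|\hat x-x^*\|=\|B^+(s^*|_B)\|\le\Delta\tau .$$
By (6), $r'\le\eta\tau/2$. If $r'=0$, the algorithm stops. Otherwise $\tau>0$, and the next parameter $\lambda'=\eta/r'$ satisfies $\lambda'\ge2/\tau$ and $\lambda'\ge2\lambda$. Hence $(\lambda'-\lambda)\tau\ge1$.

Let $\delta=1/(48nM^2J)$, and let $G$ be the set of $\theta$ with $s^*(a(\theta))\ge\tau$ and $\operatorname{gap}(\theta)\ge\delta$. By (7), $G$ has probability at least $1/(8J)$ under the density proportional to $e^{-V_\lambda}$.

For $\theta\in G$, passing from $\lambda$ to $\lambda'$ lowers the largest term of $f_\lambda(\theta)$ by at least $1$. Every other term was already at least $\delta$ smaller and does not increase. So $V_\lambda-V_{\lambda'}\ge\delta$ on $G$, and $V_\lambda-V_{\lambda'}\ge0$ everywhere. Taking expectations over $\theta$ with $\lambda'$ fixed, Jensen's inequality gives
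$$\Phi(\lambda')-\Phi(\lambda)=\ln\mathbb E\,e^{V_\lambda-V_{\lambda'}}\ge\frac{\delta}{8J}.\qquad∎$$

The total increase of $\Phi$ is at most $W$. By Lemmas 4.3 and 4.4, the expected number of phases is
$$O(nW+nM^2J^2W)=O(n^7M^2\log(2nM)).$$
Each phase has expected poly cost given the past. So when $P\ne\emptyset$, we compute $\Pi(b,p)$ exactly with expected poly cost.

## 5. Proofs of Theorems 1 and 2, and further applications

### Proof of Theorem 1

*Part (b).* We use exact regularization, as in [19]. Apply Lemma 2.4 to $c$ and let $\bar c=\bar c_\ell$. By (2), $c$ and $\bar c$ lie in the same cones of rows, so they have the same optimal face. Put $L=2\Delta(H+\|p\|_\infty)$ and compute $x=\Pi(b,p+L\bar c)$.

Let $u$ be a test vector with $a\cdot u\le0$ for all rows tight at $x$. Then $L\,\bar c\cdot u\le(x-p)\cdot u\le L/2$. Since $\bar c\cdot u$ is an integer, it is at most $0$. By Lemma 2.1, $\bar c$ lies in the cone of the tight rows, so $x$ is optimal.

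On the optimal face, $\|z-p-L\bar c\|^2-\|z-p\|^2$ is constant. So $x$ is the optimal point nearest to $p$. Finally, apply Lemma 3.3 to $\bar c$ with $s(a)=b(a)-a\cdot x$ and $\beta=H$. Here $\sigma^*=0$, so it returns tight rows whose cone contains $\bar c$, and hence $c$.

*Part (a).* Only the emptiness test remains. Let $\nu$ be the maximum violation at the origin. If $\nu=0$, then $P\neq\emptyset$. In general, if $P\ne\emptyset$, Lemma 2.2 shows that it has a point of norm at most $\Delta\nu$. So $P\neq\emptyset$ exactly when the following program has value zero:
$$\min\{t:\ a\cdot x-t\le b(a)\ \ (a\in A),\quad\|x\|_\infty\le\Delta\nu,\quad0\le t\le\nu\}.$$
Its feasible set is bounded and contains $(0,\nu)$. To find a most violated constraint at $(x,t)$, call the oracle at $x$ and compare the answer with the explicit bounds. If $x\in P$, no constraint of the first kind is violated more than $t\ge0$ is. So part (b) applies.

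*Size of the numbers.* Restart any run that exceeds twice the bound on its expected cost. This changes the expected cost by a constant factor, and each run now has poly length. Every real number in a run is obtained from the data by poly many additions, subtractions and multiplications by short rationals. It is therefore a linear combination of poly many input numbers with short coefficients. ∎

Dual multipliers in part (b) can be obtained by applying Tardos's algorithm [6] to the returned rows.

### Proof of Theorem 2

One call gives $w(N)$, and the core lies in $[0,w(N)]^n$. Its rows have entries in $\{0,\pm1\}$. The constraints $\pi\ge0$ are checked directly. The violation of the constraint for $S$ in (1) is
$$\pi(N)-w(N)+\big(w(S)-\pi(S)\big).$$
So we must maximize $w(S)-\pi(S)$ for an arbitrary $\pi\in\mathbb R^n$.

Call the winner-determination oracle at $\pi^+=\max(\pi,0)$, obtaining welfare $\Omega$ and winners $S_0$. As observed in [1, 2], every $S$ satisfies $w(S)-\pi^+(S)\le\Omega$, because an optimal allocation for $S$ has at least this truncated welfare. The returned allocation shows that $S_0$ attains equality.

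Since $w$ is monotone, $S_1=S_0\cup\{i:\pi_i<0\}$ also attains equality. Hence $S_1$ maximizes $w(S)-\pi(S)$, and $w(S_1)=\Omega+\pi^+(S_1)$. This implements the maximum-violation oracle with one call.

The VCG utilities $w(N)-w(N\setminus\{i\})$ take $n$ further calls. Apply Theorem 1(b) with $c=(1,\dots,1)$ and with $p$ the vector of VCG utilities. Each payment is the winning bid minus the utility, so distances between utility vectors equal distances between payment vectors. ∎

**Remark.** Finding *some* bidder-optimal core point, the task in [1], is much easier. Start at $\pi=0$. For $i=1,\dots,n$, raise $\pi_i$ to its largest feasible value,
$$w(N)-\pi(N)-\max_{S\not\ni i}\,(w(S)-\pi(S)).$$
Each step takes one call and makes a constraint containing $\pi_i$ permanently tight. So $n+1$ calls give an exact bidder-optimal point. This is essentially the sequential price adjustment of Parkes and Ungar [20]. The exponential cost in Theorem 3 comes from minimizing revenue.

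### Further applications

**Corollary 5.1.** The following problems have Las Vegas strongly polynomial algorithms.

1. Solving the configuration LP of a combinatorial auction with normalized monotone real valuations, given demand and value queries. This yields Walrasian prices whenever they exist. The cost is polynomial in the numbers of bidders and items.
2. Linear optimization over, and Euclidean projection onto, the intersection of any number of polymatroids with real rank functions given by value oracles. The cost is polynomial in the dimension and the number of polymatroids.

*Proof.* The dual of the configuration LP minimizes $\sum_iu_i+\sum_jq_j$ subject to $u,q\ge0$ and $u_i+q(S)\ge v_i(S)$ for all $i$ and $S$. To find a most violated constraint, ask each bidder for a demanded set at prices $q^+$ and add the negatively priced items.

Bound all variables by $1+\sum_iv_i(\text{all items})$. These bounds are slack at every optimum. Theorem 1(b) solves this program, and its multipliers solve the configuration LP. When a Walrasian equilibrium exists, every optimal $q$ is a Walrasian price vector [21].

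For part 2, a most violated constraint $x(S)\le f_j(S)$ is found by minimizing each submodular function $f_j(S)-x(S)$. This takes strongly polynomial time [5]. ∎

For general valuations, the cutting-plane algorithms for the first problem [22, 23] have costs that depend on the bit length of the values.

## 6. Lower bounds

### Proof of Theorem 3

Let $\mathcal S$ be the family of subsets of $[n]$ of size $n/2$. Local bidder $i\in[n]$ wants only item $i$ and bids $2$ for it. A global bidder has a value $v(S)\in[\frac{n-1}2,\frac{n+1}2]$ for each $S\in\mathcal S$. Its value for any bundle is the largest $v(S)$ with $S$ inside the bundle, or zero if there is no such $S$.

Since $v(S)<n$, all local bidders win. In terms of their payments $y$, the core is
$$0\le y_i\le2,\qquad y(S)\ge v(S)\quad(S\in\mathcal S).\tag{8}$$
Indeed, the coalition of the global bidder with a set $X$ of local bidders imposes $y([n]\setminus X)+2|X\cap S|\ge v(S)$ for each $S$. This follows from (8), and it is the last constraint of (8) when $X=[n]\setminus S$. The other core constraints give the bounds on $y_i$.

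A winner-determination call can be answered from one *demand query*, which takes $q\in\mathbb R^n$ and returns a set $S\in\mathcal S$ maximizing $v(S)-q(S)$, together with $v(S)$. Here $q$ is the vector of truncated local bids. It suffices to give an adversary for demand queries.

The adversary divides $\mathcal S$ into *fixed* sets, whose values have been chosen, and *open* sets. It maintains $z\in\mathbb R^n$ and $\varepsilon>0$ with three properties.

1. Every $v$ that has the fixed values and satisfies $|v(S)-z(S)|\le\varepsilon$ on the open sets is in the allowed range and is consistent with all answers so far.
2. $v(S)\le z(S)$ for every fixed $S$.
3. $1\le z_i\le1+(1-2\varepsilon)/n$ for every $i$.

Initially all sets are open, $z=(1,\dots,1)$ and $\varepsilon=1/2$.

Given a query $q$, let $\delta=\varepsilon/(8n^2)$. For $g\in\{2\delta j:1\le j\le4n\}^n$, consider the terms $z(S)+g(S)-q(S)$ for open $S$. If some set is fixed, also include the single constant term $\max_{S\text{ fixed}}(v(S)-q(S))$. By Lemma 2.3, the largest term exceeds all the others by at least $\delta$ for at least half of the vectors $g$. Choose such a $g$.

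Replace $z$ by $z+g$ and $\varepsilon$ by $\delta/2$. If the largest term belongs to an open set $S$, fix $v(S)=z(S)$ with the new $z$, and answer $S$. Otherwise answer with a best fixed set.

Each $g_i$ is positive and at most $1/n$ times the old $\varepsilon$. So properties 2 and 3 persist, and the new intervals of allowed values lie inside the old ones. The remaining open sets trail the answer by at least $\delta$ and can gain at most $\delta/2$. So property 1 persists.

Each query fixes at most one set. After at most $T<|\mathcal S|/2$ queries, some set and its complement are both open. Complete the instance by setting $v(S)=z(S)$ on all open sets. Then $z$ satisfies (8), and the open complementary pair shows that the minimum revenue is $z([n])$.

Completing it instead with $z+(\varepsilon/n)(1,\dots,1)$ gives minimum revenue $z([n])+\varepsilon$. Both instances are consistent with all answers, so the algorithm is wrong on one of them.

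All bids are multiples of $\frac14(16n^2)^{-T}$ and are at most $n$. Scaling the whole construction by $4(16n^2)^T$ gives the statement about integer bids. ∎

The exponential bound uses exponentially long bids. This is unavoidable, since the ellipsoid method is polynomial in their length.

### The other hypotheses of Theorem 1

**Proposition 6.1.** In each of the following settings, every randomized algorithm making fewer than $K$ calls fails, with probability at least $0.99$ on some nonempty $P$, to find a point of $P$.

1. The oracle is a maximum-violation oracle, $n=1$ and $K=M$.
2. The oracle returns an arbitrary violated constraint, $M=1$ and $K=2^{n-1}$.

Part 2 is a variant, with distinct rows, of the impossibility result in [8].

*Proof.* Let $Z=100K(2K+2)$ and $I_0=[0,1]$. For $j=1,\dots,K$, divide $I_{j-1}$ into $Z$ equal closed intervals and let $I_j$ be a uniformly random one.

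In setting 1, impose $x_1\in I_j$ using the two rows $\pm(K+1-j)$, and break ties by the least $j$.

In setting 2, first impose $x_2=\dots=x_n=0$. Then list $\{0,1\}^{n-1}$ as $a_1,\dots,a_K$ and impose $(1,a_j)\cdot x\in I_j$ for each $j$. The oracle returns the first violated constraint in this order.

Call $x$ *$j$-far* if $d:=\operatorname{dist}(x_1,I_j)>KZ^{-j}$. The answer to a $j$-far query is determined by $I_1,\dots,I_j$. In setting 2 this is clear. In setting 1, a later constraint has violation at most $(K-j)(d+Z^{-j})$, which is less than the violation $(K+1-j)d$ at level $j$.

Fix the algorithm's coins, and treat its output as one more query. If the $i$th query is $i$-far for every $i<j$, then the $j$th query is determined by $I_1,\dots,I_{j-1}$. It then fails to be $j$-far with probability at most $(2K+2)/Z$. So with probability at least $0.99$, the $j$th query is $j$-far for every $j$, and the output is infeasible. Averaging gives a fixed instance on which this happens. ∎
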